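# Ginzburg–Landau Theory with Quadratic Error and Uniqueness of the BCS Critical Temperature in Weak External Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bardeen–Cooper–Schrieffer (BCS) functional in weak periodic electric and magnetic fields that vary on the scale $h^{-1}$. We prove that Ginzburg–Landau theory gives the free energy with relative error $O(h^2)$. The best earlier bounds were $O(h^{1/6})$ with magnetic flux and $O(h^{1/5})$ without. We also prove that for small $h$ there is exactly one critical temperature. It is given by a linear criterion, the system is superconducting at all lower temperatures including zero, and we locate it up to $O(h^4)$. Both results allow a degenerate ground state of the gap operator, in which case the Ginzburg–Landau functional has several components.

## 1 Introduction and Main Results

### 1.1 Introduction

Ginzburg and Landau (GL) described superconductors in 1950 by a macroscopic order parameter [GL]. The microscopic theory of Bardeen, Cooper and Schrieffer followed in 1957 [BCS], and Gor'kov argued that it reduces to GL theory near the critical temperature [Go].

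Frank, Hainzl, Seiringer and Solovej proved this for weak fields without magnetic flux through the unit cell [FHSS1]. They also computed the resulting shift of the critical temperature [FHSS2]. Frank, Hainzl and Langmann treated the linearized problem in a constant magnetic field [FHL]. Deuchert, Hainzl and Maier solved the nonlinear problem with flux, first for constant and then for general fields [DHM1, DHM2]. Their theorems are the main results of Maier's thesis [M], whose setting we adopt. More recently, Frank, Hainzl and Ou Yang compared general critical points of the two theories in the absence of fields [FHO].

These works leave three questions open.

The first concerns the accuracy of GL theory. The terms it neglects are formally of relative size $h^2$. In three dimensions the proven relative error is $h^{1/5}$ without flux and $h^{1/6}$ with flux.

The second is whether a critical temperature exists at fixed $h>0$. It is known that the system is normal above one temperature and superconducting below another. Whether the two coincide is left open in [M, Section 1.4]; see also [FHSS2] and Roos [R]. With flux, superconductivity has been proved only for $T\ge T_0>0$.

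The third concerns degenerate pairing, such as $d$-wave pairing. Frank and Lemm derived a multi-component GL theory for translation-invariant states [FL]. The problem with external fields is posed in [M, Section 1.7.1].

We answer all three questions under the assumptions stated below.

### 1.2 Gauge-periodic samples

For $0<h\le1$ let $\mathbb L_h=\sqrt{2\pi}\,h^{-1}\mathbb Z^3$ and $Q_h=[0,\sqrt{2\pi}\,h^{-1})^3$. The mean value over $Q_h$ is denoted by $\operatorname{Av}$. Fix $\mathbf b\in\mathbb Z^3$ and real $\mathbb L_1$-periodic potentials $A$ and $W$. Put $\mathbf A(x)=\frac12\mathbf b\wedge x+A(x)$, $\mathbf B=\operatorname{curl}\mathbf A$, and
$$\mathbf A_h(x)=h\mathbf A(hx),\qquad \mathbf B_h(x)=h^2\mathbf B(hx),\qquad W_h(x)=h^2W(hx).$$
The case $\mathbf b=e_3$ is that of [DHM2, M], and $\mathbf b=0$ is that of [FHSS1]. For $\mu\in\mathbb R$ and $p=-i\nabla$ we set
$$\mathfrak h=(p+\mathbf A_h)^2+W_h-\mu,\qquad \mathfrak h_0=p^2-\mu .$$

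### 1.3 The BCS functional

A state is an operator
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,$$
on $L^2(\mathbb R^3)\oplus L^2(\mathbb R^3)$ whose kernels satisfy, for $\nu\in\mathbb L_h$,
$$\gamma(x,y)=e^{\frac i2h^2\mathbf b\cdot(\nu\wedge(x-y))}\gamma(x+\nu,y+\nu),\qquad \alpha(x,y)=e^{\frac i2h^2\mathbf b\cdot(\nu\wedge(x+y))}\alpha(x+\nu,y+\nu).\tag{1.1}$$
We write $\operatorname{Tr}$ for the trace per unit volume. A state is *admissible* if $\gamma$ and $\mathfrak h\gamma$ are trace class in this sense.

Let $X=(x+y)/2$ and $r=x-y$. The symmetric kernels $\alpha$ satisfying (1.1) form a Hilbert space $\mathcal H$ with norm $\|\alpha\|_2^2=\operatorname{Av}\int|\alpha(\cdot,r)|^2dr$. The interaction $V$ acts on it as multiplication by $V(r)$. The BCS functional is
$$\mathcal F_{h,T}(\Gamma)=\operatorname{Tr}[\mathfrak h\gamma]+T\operatorname{Tr}[\Gamma\ln\Gamma]-\langle\alpha,V\alpha\rangle .$$
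The normal state $\Gamma_0$ has $\alpha=0$ and $\gamma_0=(1+e^{\mathfrak h/T})^{-1}$, with $\gamma_0=1(\mathfrak h<0)$ if $T=0$. We put
$$F^{\rm BCS}(h,T)=\inf\{\mathcal F_{h,T}(\Gamma)-\mathcal F_{h,T}(\Gamma_0):\Gamma\text{ admissible}\}.$$

Let $\mathfrak h_x$ and $\mathfrak h_y$ denote $\mathfrak h$ acting on the first and second variable of a kernel. For $T>0$ define
$$\ell_T(E,E')=\frac{E+E'}{\tanh\frac E{2T}+\tanh\frac{E'}{2T}},\qquad L_T=\ell_T(\mathfrak h_x,\mathfrak h_y)^{-1},\qquad M_T=L_T^{-1}-V.$$
The operator $M_T$ on $\mathcal H$ is the Hessian of the functional at $\Gamma_0$ [FHL].

**Assumption 1.1.** $V$ is real and even, and $(1+|\cdot|^2)V\in L^\infty(\mathbb R^3)$. Moreover, $W\in L^\infty$ and $A\in W^{3,\infty}$.

### 1.4 The translation-invariant BCS functional

Let $K_T(E)=E/\tanh(E/2T)$. Without fields, the critical temperature is determined by the operator $K_T(\mathfrak h_0)-V$ [HHSS].

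**Assumption 1.2.** There is $T_c=\beta_c^{-1}>0$ such that zero is the lowest eigenvalue of $K_{T_c}(\mathfrak h_0)-V$ on $L^2(\mathbb R^3)$. All corresponding eigenfunctions are even.

The essential spectrum lies in $[2T_c,\infty)$, so the eigenspace has a finite dimension $n$. Let $P$ be the projection onto it, and let $a_1,\dots,a_n$ be a real orthonormal basis. We fix $0<\kappa\le T_c$ with
$$K_{T_c}(\mathfrak h_0)-V\ge2\kappa(1-P).\tag{1.2}$$
We write $\tau_j=Va_j$, and $a_z=\sum_jz_ja_j$ and $\tau_z=Va_z$ for $z\in\mathbb C^n$.

The symbol $(1+p^2)/K_{T_c}(p^2-\mu)$ has bounded derivatives of all orders. Iterating $a_j=K_{T_c}(\mathfrak h_0)^{-1}Va_j$ therefore shows that $a_j\in H^2$ and that $(1+|\cdot|)^ka_j\in L^2$ for every $k$.

### 1.5 The Ginzburg–Landau functional

A function $\Psi$ is *gauge-periodic* if it is invariant under
$$\mathsf T_\nu\Psi(X)=e^{ih^2\mathbf b\cdot(\nu\wedge X)}\Psi(X+\nu),\qquad\nu\in\mathbb L_h .$$
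These operators represent $\mathbb L_h$ and commute with $\Pi=-i\nabla+2\mathbf A_h$. Let $H^k_{\rm mag}(Q_h)$ be the space of gauge-periodic functions in $H^k_{\rm loc}(\mathbb R^3;\mathbb C^n)$.

As in [FHSS1], let
$$g_1(x)=\frac{\tanh(x/2)}{x^2}-\frac1{2x\cosh^2(x/2)},\qquad g_2(x)=\frac{\tanh(x/2)}{2x\cosh^2(x/2)} .$$
For an operator $S$, let $[S]$ be the $n\times n$ matrix with entries $\langle\tau_j,S\tau_l\rangle$. With $g_1$ and $g_2$ evaluated at $\beta_c(p^2-\mu)$, and $\hat\tau(p)=\int e^{-ip\cdot r}\tau(r)\,dr$, define
$$\Lambda_0^{ab}=\tfrac{\beta_c^2}4\big[\delta_{ab}g_1+2\beta_cp_ap_bg_2\big],\qquad \Lambda_1=\beta_c^2[g_1],\qquad \Lambda_2=\tfrac{\beta_c}2\big[\cosh^{-2}(\beta_c\mathfrak h_0/2)\big],$$
$$\boldsymbol\Lambda_{\rm m}=\tfrac{\beta_c^2}2\big[g_1\,r\wedge p\big],\qquad \Lambda_3(z)=\beta_c^2\int\frac{dp}{(2\pi)^3}\,|\hat\tau_z(p)|^4\frac{g_1}{p^2-\mu}.$$
The $\tau_j$ are linearly independent and $g_1(x)/x>0$. Hence $\Lambda_2>0$ and $\Lambda_3(z)\ge c|z|^4$. Let
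$$\mathcal L_{D,h}=\sum_{a,b=1}^3\Pi_a\Lambda_0^{ab}\Pi_b+W_h\Lambda_1+\mathbf B_h\cdot\boldsymbol\Lambda_{\rm m}-Dh^2\Lambda_2 .$$
This operator is strongly elliptic by Lemma 3.4. The GL functional on $H^1_{\rm mag}(Q_1)$ and its minimum are
$$\mathcal E_D(\psi)=\langle\psi,\mathcal L_{D,1}\psi\rangle+\operatorname{Av}\Lambda_3(\psi),\qquad E^{\rm GL}(D)=\inf\mathcal E_D .$$
Inner products and $L^p$ norms of gauge-periodic functions are always taken with respect to $\operatorname{Av}$. For $\Psi=h\psi(h\,\cdot)$ we have
$$\langle\Psi,\mathcal L_{D,h}\Psi\rangle+\operatorname{Av}\Lambda_3(\Psi)=h^4\mathcal E_D(\psi).\tag{1.3}$$
Finally, $D_c$ is the unique $D$ with $\inf\operatorname{spec}\mathcal L_{D,1}=0$.

### 1.6 Main results

Our first result concerns the free energy and the structure of approximate minimizers.

**Theorem 1.** *Let Assumptions 1.1 and 1.2 hold, and let $D_0,\rho_0>0$. There are $C,h_0>0$ such that for $0<h\le h_0$, $|D|\le D_0$ and $T=T_c(1-Dh^2)$,*
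$$F^{\rm BCS}(h,T)=h^4\big(E^{\rm GL}(D)+R\big),\qquad|R|\le Ch^2.\tag{1.4}$$
*Suppose that $\Gamma$ is admissible and $\mathcal F_{h,T}(\Gamma)-\mathcal F_{h,T}(\Gamma_0)\le h^4(E^{\rm GL}(D)+\rho)$ with $0\le\rho\le\rho_0$. Then*
$$\alpha(X,r)=h\sum_{j=1}^n\psi_j(hX)\,a_j(r)+\sigma(X,r),$$
*where*
$$\mathcal E_D(\psi)\le E^{\rm GL}(D)+\rho+Ch^2,\qquad\|\sigma\|_2^2\le Ch^4(\rho+h^2).$$

Our second result describes the whole temperature axis.

**Theorem 2.** *Let Assumptions 1.1 and 1.2 hold, and let $D_0>0$. There are $c,C,h_0>0$ such that for $0<h\le h_0$ the function $e(T)=\inf\operatorname{spec}M_T$ has exactly one zero $T_c(h)$ in $(0,\infty)$, and the following holds.*

*(a) If $0\le T<T_c(h)$, then $F^{\rm BCS}(h,T)<0$.*

*(b) If $T\ge T_c(h)$, then $\Gamma_0$ is the unique minimizer of $\mathcal F_{h,T}$.*

*(c) $|T_c(h)-T_c(1-D_ch^2)|\le Ch^4$.*

*(d) If $T_c(1-D_0h^2)\le T\le T_c(h)$, then*
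$$-C\,(T_c(h)-T)^2\le F^{\rm BCS}(h,T)\le-c\,(T_c(h)-T)^2 .$$

**Remarks 1.3.**

(a) For $n=1$ and radial $V$, our coefficients are those of [DHM2] and [M, Theorems 3.1 and 3.2]. The bounds there are $-Ch^{1/6}\le R\le Ch$ and $\|\sigma\|_2^2\le Ch^{11/3}$, and the phase is undetermined in a temperature interval of length $O(h^{13/6})$. The upper bound $R\le Ch^2$ was known for a constant magnetic field [DHM1].

(b) Parts (a) and (b) of Theorem 2 show that the linear criterion of [FHL] is exact in our setting. Part (d) says that the transition is of second order. This contrasts with the first-order transition found by Lemm and Roos in a spin-imbalanced model [LR].

(c) Suppose that $\mathbf A=0$ and $W\ne0$ is constant. Then $T_c(h)$ is the field-free critical temperature at chemical potential $\mu-h^2W$; compare [R]. The exponent in Theorem 2(c) is therefore optimal whenever $\partial_\mu^2T_c$ exists and is nonzero. We do not compute the next coefficient in (1.4).

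(d) The term $\mathbf B\cdot\boldsymbol\Lambda_{\rm m}$ couples the field to the angular momentum of a Cooper pair. The matrices $\boldsymbol\Lambda_{\rm m}$ are Hermitian and purely imaginary, so they vanish for $n=1$. The term is absent from the functional proposed in [M, Section 1.7.1]. Orbital moments of pairs are familiar from the phenomenological theory [SU].

(e) In [FHSS1, DHM2, M] the spectral assumption is worded for even functions only. The proof in [M] uses it on all of $L^2(\mathbb R^3)$: Lemma 3.5.4 there is applied to functions that are not even in $r$, and as $h\to0$ it turns into Assumption 1.2 with $n=1$. The role of the odd sector in such arguments was pointed out by Roos [R]. We make no claim when $K_{T_c}(\mathfrak h_0)-V$ has an odd eigenfunction with eigenvalue $\le0$.

### 1.7 Organization of the paper and strategy of proof

Section 2 fixes notation. Section 3 states an expansion of the BCS functional for general gap functions and proves the upper bound in (1.4). The proofs of the expansion are in Section 4. They use the Gibbs states and the relative entropy inequality of [FHSS1], as well as the Matsubara expansion and the phase approximation of [N, FHL, DHM2]. We attach to each pair the gauge phases along its axis, as in the Power–Zienau–Woolley transformation. The terms of order $h^5$ then cancel by parity.

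Section 5 contains the a priori bounds. As in [FHSS1], we freeze one variable of $\alpha$. A Korn-type inequality, proved by localization to the scale $h^{-1}$, then handles both the flux and the degeneracy. We deduce an operator-norm approximation of the resolvent of $M_T$, in the spirit of the threshold approximations of Birman and Suslina [BS].

Section 6 completes the proofs. The earlier lower bounds lose powers of $h$ through an $h$-dependent momentum cutoff. We instead cut in the spectrum of $M_T$ at a fixed height. This leaves no cross term and keeps the quadratic part of the functional exact, which is also the reason why Theorem 2 holds.

We write $\mathcal F=\mathcal F_{h,T}$ and $\beta=1/T$. Unless stated otherwise, $h$ is small and $T$ lies in the *window* $T=T_c(1-Dh^2)$, $|D|\le D_0$. The constants $c,C>0$ do not depend on $h$ or on $T$ in the window.

## 2 Preliminaries

### 2.1 Schatten classes and two-body operators

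Let $\|B\|_p^p=\operatorname{Tr}|B|^p$, and let $\|B\|_\infty$ be the operator norm. Hölder's inequality and the cyclicity of the trace follow from the Bloch–Floquet decomposition. On $\mathcal H$ the two meanings of $\|\cdot\|_2$ agree.

Put $\mathbb K_T=\frac12(K_T(\mathfrak h_x)+K_T(\mathfrak h_y))$. Since $\alpha\alpha^*\le\gamma$, the pair function of an admissible state lies in the form domain of $\mathbb K_T$. We will use the known inequality [RS, Lemma 2.7]
$$\ell_T(E,E')\ge\tfrac12\big(K_T(E)+K_T(E')\big),\qquad\text{so that}\qquad L_T^{-1}\ge\mathbb K_T.\tag{2.1}$$
Indeed, with $u=\tanh(E/2T)$ and $v=\tanh(E'/2T)$, the difference of the two sides is $\frac{u^2-v^2}{2(u+v)^2}(K_T(E)-K_T(E'))\ge0$.

We also have
$$\ell_T(E,E')=\frac{E+E'}{2(1-e^{-\beta(E+E')})}\,(1+e^{-\beta E})(1+e^{-\beta E'}).$$
For fixed $T$ and $E,E'\ge-|\mu|-\|W\|_\infty$, this is comparable to $1+|E|+|E'|$. On the same set, the first two $\beta$-derivatives of its logarithm are bounded, locally uniformly in $\beta$. Hence
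$$|\partial_T^k\ell_T|\le C\ell_{T'}\qquad\text{for }k=0,1,2\text{ and }T,T'\in[T_c/2,2T_c].\tag{2.2}$$

### 2.2 Gauge-periodic Sobolev spaces

For $k\in\mathbb Z$ let $\|\Psi\|_{(k)}=\|(h^2+\Pi^2)^{k/2}\Psi\|_2$. Then $h\|\Psi\|_{(k)}\le\|\Psi\|_{(k+1)}$. For $\Psi=h\psi(h\,\cdot)$ with fixed $\psi$, this norm is proportional to $h^{k+1}$. Elliptic regularity and Sobolev's inequality at $h=1$, followed by scaling, give
$$\|\Pi_a\Pi_b\Psi\|_2\le C\|\Psi\|_{(2)},\qquad\|\Psi\|_6\le Ch^{-1}\|\Psi\|_{(1)},\qquad\|\Pi\Psi\|_6\le Ch^{-1}\|\Psi\|_{(2)}.\tag{2.3}$$

### 2.3 Phase factors and product kernels

Let $\Phi(x,y)$ be the line integral of $\mathbf A_h$ along the segment from $x$ to $y$. Then
$$(e^{iZ\cdot\Pi}\Psi)(X)=e^{2i\Phi(X,X+Z)}\Psi(X+Z),\tag{2.4}$$
so $e^{iZ\cdot\Pi}$ preserves all $L^p$ norms. By Stokes' theorem,
$$\Phi(x,x+u)+\Phi(x+u,x+v)+\Phi(x+v,x)=\iint_{s,t\ge0,\ s+t\le1}\mathbf B_h(x+su+tv)\cdot(u\wedge v)\,ds\,dt.\tag{2.5}$$

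Let $\mathcal U$ be multiplication by $e^{i\Phi(x,X)+i\Phi(y,X)}$. This phase is even in $r$, periodic in $X$, and of size $O(h^2|r|^2)$. We define an isometry $J$ into $\mathcal H$ by
$$J\Psi=\mathcal U\sum_ja_j(r)\Psi_j(X).\qquad\text{It satisfies}\qquad\Big\|J\Psi-\sum_ja_j\Psi_j\Big\|_2\le Ch^2\|\Psi\|_2.\tag{2.6}$$

We also use the norm-preserving map $\alpha\mapsto\alpha^\flat$, where $\alpha^\flat(y,r)=e^{i\Phi(y,y+r)}\alpha(y+r,y)$. By (2.4),
$$(\mathcal UF)^\flat(\cdot,r)=e^{ir\cdot\Pi/2}F(\cdot,r),\qquad\text{and so}\qquad\alpha^\flat(\cdot,r)=e^{ir\cdot\Pi}\alpha^\flat(\cdot,-r)\quad\text{for }\alpha\in\mathcal H.\tag{2.7}$$
This map turns $\mathfrak h_x$ into the following operator in the variable $r$:
$$\mathfrak h^{[y]}=(p+\tilde{\mathbf A}_y(r))^2+W_h(y+r)-\mu,\qquad\tilde{\mathbf A}_y(r)=\int_0^1t\,\mathbf B_h(y+tr)\wedge r\,dt .$$
We have $|\tilde{\mathbf A}_y(r)|\le Ch^2|r|$ and
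$$\operatorname{div}\tilde{\mathbf A}_y(r)=\int_0^1t^2(\operatorname{curl}\mathbf B_h)(y+tr)\cdot r\,dt=O(h^3|r|).\tag{2.8}$$

**Lemma 2.1.** *For $\Psi\in H^1_{\rm mag}(Q_h)$ and $\xi\in\mathcal H$,*
$$h\|VJ\Psi\|_6+h^{3/2}\|VJ\Psi\|_\infty\le C\|\Psi\|_{(1)},\qquad h\|V\xi\|_6+h^{3/2}\|V\xi\|_\infty\le C\|\xi\|_2 .$$

*Proof.* The first bound is a version of [DHM1, Lemma 4.1]. The kernel of $VJ\Psi$ is bounded by $\tau(r)|\Psi(X)|$ with $\tau=\sum_j|\tau_j|$. Writing out the trace and using Hölder's inequality gives $\|VJ\Psi\|_6^6\le\|\tau*\tau*\tau\|_2^2\|\Psi\|_6^6$. By Schur's test and the periodicity of $|\Psi|$,
$$\|VJ\Psi\|_\infty\le\|(1+|\cdot|)\tau\|_{6/5}\,\sup_x\Big(\int\frac{|\Psi(x+r/2)|^6}{(1+|r|)^6}\,dr\Big)^{1/6}\le C|Q_h|^{1/6}\|\Psi\|_6 .$$
Now apply (2.3).

For the second bound, let $s_\nu$ be the $L^2$ norm of $\xi$ on $(Q_h+\nu)\times Q_h$. Then $\sum_\nu s_\nu^2=|Q_h|\|\xi\|_2^2$. On that set, $|V(x-y)|\le v_\nu:=C(1+h|\nu|)^{-2}$, and $\sum_\nu v_\nu^2\le C$. Schur's test for the blocks of $V\xi$ gives $\|V\xi\|_\infty\le\sum_\nu v_\nu s_\nu\le Ch^{-3/2}\|\xi\|_2$. Finally, $\|V\xi\|_6^3\le\|V\xi\|_2\|V\xi\|_\infty^2$. ∎

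## 3 Trial States and their BCS Energy

### 3.1 Expansion in the gap function

Let $G_\omega=(i\omega-\mathfrak h)^{-1}$. Sums over $\omega$ run over the Matsubara frequencies $\pi T(2\mathbb Z+1)$. The partial fraction expansion of $\tanh$ gives
$$L_T\Delta=2T\sum_\omega G_{\omega,x}G_{-\omega,y}\Delta=2T\sum_\omega G_\omega\Delta\overline{G_\omega},\qquad\text{hence}\qquad\|L_T\Delta\|_p\le\frac{\|\Delta\|_p}{2T}.\tag{3.1}$$
We define the real quartic form
$$\mathcal N(\Delta)=\frac T4\sum_\omega\operatorname{Tr}\big[(G_\omega\Delta\overline{G_\omega}\,\overline\Delta)^2\big].$$
By Hölder's inequality,
$$|\mathcal N(\Delta)-\mathcal N(\Delta')|\le C\|\Delta-\Delta'\|_2\,(\|\Delta\|_6+\|\Delta'\|_6)^3.\tag{3.2}$$

**Proposition 3.1.** *Let $T>0$ be arbitrary. Let $\Delta\in\mathcal H$ be a bounded operator, and put $\alpha_1=-\frac12L_T\Delta$. The following holds with constants that are locally uniform in $T$.*

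*(a) We have*
$$F^{\rm BCS}(h,T)\le\langle\alpha_1,M_T\alpha_1\rangle+\mathcal N(\Delta)+C\|\Delta\|_6^6+C\|M_T\alpha_1\|_2\|\Delta\|_6^3 .$$

*(b) Let $0<\delta<1$ and $\|\Delta\|_\infty\le c\delta$. For admissible $\Gamma$ and $\xi=\alpha-\alpha_1$,*
$$\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge\langle\alpha_1,M_T\alpha_1\rangle+2\operatorname{Re}\langle M_T\alpha_1,\xi\rangle+\mathcal N(\Delta)+\langle\xi,((1-\delta)\mathbb K_T-V)\xi\rangle-\frac C\delta\|\Delta\|_6^6 .$$

### 3.2 Calculation of the GL energy

Let $\mathcal R=L_TVJ-J$.

**Proposition 3.2.** *For $\Psi,\Psi'\in H^2_{\rm mag}(Q_h)$,*
$$\|\mathcal R\Psi\|_2\le C\|\Psi\|_{(2)},\tag{3.3}$$
$$|\langle\Psi',(\mathcal L_{D,h}+J^*V\mathcal R)\Psi\rangle|\le C\|\Psi'\|_{(2)}\|\Psi\|_{(2)}.\tag{3.4}$$

**Proposition 3.3.** *For $\Psi\in H^2_{\rm mag}(Q_h)$, and for both $k=1$ and $k=2$,*
$$|\mathcal N(-2VJ\Psi)-\operatorname{Av}\Lambda_3(\Psi)|\le Ch^{-3}\|\Psi\|_{(1)}^3\|\Psi\|_{(k)} .$$

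**Lemma 3.4.** *The operator $\mathcal L_{D,h}$ is self-adjoint on $H^2_{\rm mag}(Q_h)$. If $\lambda$ is large enough, independently of $h$, then $\tilde{\mathcal L}=\mathcal L_{D,h}+\lambda h^2$ satisfies*
$$\langle\Psi,\tilde{\mathcal L}\Psi\rangle\ge c\|\Psi\|_{(1)}^2,\qquad\|\tilde{\mathcal L}\Psi\|_2\ge c\|\Psi\|_{(2)} .$$

We write $\tilde J=L_TVJ=J+\mathcal R$. This definition and Proposition 3.2 give
$$M_T\tilde J=-V\mathcal R,\qquad\langle\tilde J\Psi,M_T\tilde J\Psi\rangle=\langle\Psi,\mathcal L_{D,h}\Psi\rangle+O(\|\Psi\|_{(2)}^2).\tag{3.5}$$

### 3.3 The upper bound in (1.4)

By Lemma 3.4, $\mathcal E_D$ has a minimizer $\psi$, which is bounded in $H^1$ uniformly in $|D|\le D_0$. The Euler–Lagrange equation gives $\|\mathcal L_{D,1}\psi\|_2\le C\|\psi\|_6^3$. So $\psi$ is bounded in $H^2$ as well.

Take $\Psi=h\psi(h\,\cdot)$ and $\Delta=-2VJ\Psi$. Then $\alpha_1=\tilde J\Psi$, $\|\Delta\|_6\le Ch$ and $\|M_T\alpha_1\|_2\le Ch^3$. Proposition 3.1(a), Proposition 3.3 with $k=2$, (3.5) and (1.3) yield
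$$F^{\rm BCS}(h,T)\le h^4E^{\rm GL}(D)+Ch^6 .$$

## 4 Proofs of the Results in Section 3

### 4.1 The phase approximation

The kernel of $(i\omega-\mathfrak h_0)^{-1}$ is
$$G^0_\omega(x)=-\frac{e^{-\sqrt{-\mu-i\omega}\,|x|}}{4\pi|x|}.$$
Since $\operatorname{Re}\sqrt{-\mu-i\omega}\ge c|\omega|^{1/2}$, we have $\|(1+|\cdot|)^kG^0_\omega\|_1\le C_k|\omega|^{-1}$ for all $k$.

Let $\operatorname{Op}(f)$ be the operator with kernel $e^{i\Phi(x,y)}f(x-y)$, and let $\tilde G_\omega=\operatorname{Op}(G^0_\omega)$. Since $G^0_\omega$ is radial, $\tilde{\mathbf A}_y\cdot\nabla G^0_\omega=0$. As in [N, DHM2], this gives $(i\omega-\mathfrak h)\tilde G_\omega=1-S_\omega$ with
$$\begin{aligned}S_\omega(x,y)&=e^{i\Phi(x,y)}\big[W_h(x)-i\operatorname{div}\tilde{\mathbf A}_y(r)+|\tilde{\mathbf A}_y(r)|^2\big]G^0_\omega(r)\\&=e^{i\Phi(x,y)}\big[W_h(x)-\tfrac i3(\operatorname{curl}\mathbf B_h)(x)\cdot r+O(h^4|r|^2)\big]G^0_\omega(r).\end{aligned}\tag{4.1}$$
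The second line uses (2.8). By Schur's test, $\|\tilde G_\omega\|_\infty\le C|\omega|^{-1}$ and $\|S_\omega\|_\infty\le Ch^2|\omega|^{-1}$. Moreover,
$$G_\omega=\tilde G_\omega+G_\omega S_\omega=\tilde G_\omega+\tilde G_\omega S_\omega+G_\omega S_\omega^2.\tag{4.2}$$
In particular, $\|G_\omega\|_2\le2\|G^0_\omega\|_{L^2}$ for small $h$. Thus $\operatorname{Tr}(1+\mathfrak h^2)^{-1}\le C$.

### 4.2 Proof of Proposition 3.1

Let $\mathsf s(x)=-x\ln x-(1-x)\ln(1-x)$. We use the finite-dimensional case of [FHSS1, Lemma 1], which refines an inequality from [HLS]. For a Hermitian matrix $H$, a matrix $0\le\Gamma\le1$ and $\Gamma_H=(1+e^{\beta H})^{-1}$, it states that
$$\begin{aligned}&\operatorname{tr}\big[H\Gamma-T\mathsf s(\Gamma)+T\ln(1+e^{-\beta H})\big]\\&\qquad\ge\operatorname{tr}\big[K_T(H)(\Gamma-\Gamma_H)^2\big]+\tfrac{4T}3\operatorname{tr}\big[(\Gamma(1-\Gamma)-\Gamma_H(1-\Gamma_H))^2\big].\end{aligned}\tag{4.3}$$
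Both sides vanish at $\Gamma=\Gamma_H$.

*Step 1: truncated states.* Let $p_N=1(\mathfrak h\le N)$ and $\mathbf p_N=p_N\oplus\overline{p_N}$. These projections have finite trace. Assume first that $\Delta=p_N\Delta\overline{p_N}$ and $\Gamma-\Gamma_0=\mathbf p_N(\Gamma-\Gamma_0)\mathbf p_N$. Put
$$H_\Delta=\begin{pmatrix}\mathfrak h&\Delta\\\overline\Delta&-\overline{\mathfrak h}\end{pmatrix},\qquad\Gamma_\Delta=\frac1{1+e^{\beta H_\Delta}},\qquad\alpha_\Delta=[\Gamma_\Delta]_{12},$$
$$\Omega(\Delta)=-\tfrac T2\operatorname{Tr}\mathbf p_N\big[\ln(1+e^{-\beta H_\Delta})-\ln(1+e^{-\beta H_0})\big].$$
The state $\Gamma_\Delta$ agrees with $\Gamma_0$ off the range of $\mathbf p_N$, so it is admissible.

By particle-hole symmetry, $\operatorname{Tr}[\Gamma\ln\Gamma]=-\frac12\operatorname{Tr}\mathsf s(\Gamma)$. Applying (4.3) in each Bloch–Floquet fiber of the range of $\mathbf p_N$ gives
$$\begin{aligned}\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge{}&\Omega(\Delta)-\operatorname{Re}\langle\Delta,\alpha\rangle-\langle\alpha,V\alpha\rangle\\&+\tfrac12\operatorname{Tr}\big[K_T(H_\Delta)(\Gamma-\Gamma_\Delta)^2\big]+\tfrac{2T}3\|\Gamma(1-\Gamma)-\Gamma_\Delta(1-\Gamma_\Delta)\|_2^2,\end{aligned}\tag{4.4}$$
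with equality for $\Gamma=\Gamma_\Delta$.

*Step 2: expansion.* We have $\frac d{dt}\Omega(t\Delta)=\operatorname{Re}\langle\Delta,\alpha_{t\Delta}\rangle$. Also $\alpha_\Delta=T\sum_\omega R^\omega_{12}$, where $R^\omega=(i\omega-H_\Delta)^{-1}$. With $Y_\omega=G_\omega\Delta\overline{G_\omega}\,\overline\Delta$, the resolvent identity gives
$$\begin{aligned}R^\omega_{12}&=-G_\omega\Delta\overline{G_\omega}-Y_\omega G_\omega\Delta R^\omega_{22}\\&=-G_\omega\Delta\overline{G_\omega}+Y_\omega G_\omega\Delta\overline{G_\omega}+Y_\omega^2G_\omega\Delta R^\omega_{22}.\end{aligned}$$
All resolvents are bounded by $|\omega|^{-1}$, and $\|K_T(\mathfrak h)G_\omega\|_\infty\le C$. The first line therefore shows that $\eta=\alpha_\Delta-\alpha_1$ satisfies
$$\|\eta\|_2+\|\mathbb K_T\eta\|_2\le C\|\Delta\|_6^3.\tag{4.5}$$
The second line gives $\Omega(\Delta)=-\frac14\langle\Delta,L_T\Delta\rangle+\mathcal N(\Delta)+O(\|\Delta\|_6^6)$.

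Insert $\Delta=-2L_T^{-1}\alpha_1$ and $\alpha=\alpha_1+\xi$. The first line on the right side of (4.4) becomes
$$\langle\alpha_1,M_T\alpha_1\rangle+2\operatorname{Re}\langle M_T\alpha_1,\xi\rangle-\langle\xi,V\xi\rangle+\mathcal N(\Delta)+O(\|\Delta\|_6^6).\tag{4.6}$$
For $\Gamma=\Gamma_\Delta$ we have $\xi=\eta$, and (a) follows.

*Step 3: the relative entropy.* Here we follow [FHSS1]. The function
$$x\mapsto K_T(\sqrt x)=2T+4T\sum_{k\ge1}\frac x{x+(2\pi kT)^2}$$
is operator monotone, concave, Lipschitz and at least $2T$. With $\varepsilon=\|\Delta\|_\infty\le1$ we have $H_0^2\le(1+\varepsilon)(H_\Delta^2+\varepsilon)$. Hence $K_T(H_0)\le(1+C\varepsilon)K_T(H_\Delta)$. For $\varepsilon\le c\delta$, the second line of (4.4) is thus at least
$$(1-\tfrac\delta2)\langle\xi-\eta,\mathbb K_T(\xi-\eta)\rangle\ge(1-\delta)\langle\xi,\mathbb K_T\xi\rangle-\tfrac2\delta\langle\eta,\mathbb K_T\eta\rangle .$$
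Together with (4.5) and (4.6), this gives (b).

*Step 4: removal of the truncation.* For general $\Delta$ and $\Gamma$, apply the above to
$$\Delta_N=p_N\Delta\overline{p_N},\qquad\Gamma_N=\mathbf p_N\Gamma\mathbf p_N+(1-\mathbf p_N)\Gamma_0 .$$
We have $\|\Delta_N\|_\infty\le\|\Delta\|_\infty$, and $\Delta_N\to\Delta$ in $\|\cdot\|_p$ for $2\le p<\infty$. The truncation commutes with $L_T$ and $\mathbb K_T$. Hence the right sides of (a) and (b) converge.

The kinetic and interaction energies of $\Gamma_N$ converge to those of $\Gamma$. By concavity of $\mathsf s$,
$$\operatorname{Tr}\mathsf s(\Gamma_N)\ge\operatorname{Tr}[\mathbf p_N\mathsf s(\Gamma)\mathbf p_N]\to\operatorname{Tr}\mathsf s(\Gamma).$$
So $\limsup_N\mathcal F(\Gamma_N)\le\mathcal F(\Gamma)$, which completes the proof. ∎

### 4.3 Traces along closed loops

Let $\Delta_l=\mathcal U(\tau_{j_l}\Psi_l)$ with scalar gauge-periodic functions $\Psi_l\in H^2_{\rm loc}$. We need the traces
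$$I_2=\operatorname{Tr}\big[U\operatorname{Op}(f)\,\Delta_1\overline{\tilde G_\omega}\,\overline{\Delta_2}\,\tilde G_\omega\big],\qquad I_4=\operatorname{Tr}\big[\tilde G_\omega\Delta_1\overline{\tilde G_\omega}\,\overline{\Delta_2}\,\tilde G_\omega\Delta_3\overline{\tilde G_\omega}\,\overline{\Delta_4}\big].$$
Here $U$ is a bounded periodic function, with $U=1$ in the case of $I_4$. The function $f$ is either $G^0_\omega$ or a component of $xG^0_\omega(x)$.

Write $I_N$ as an integral over a vertex $x_0\in Q_h$ and further vertices $x_0+u_1,x_0+u_2,\dots$. Put $u=(u_1,u_2,\dots)$ and $\phi(x)=\Phi(x,x_0)$. For two vertices $x,y$ with midpoint $X$, (2.4) and (2.5) give
$$\Phi(x,y)=\phi(x)-\phi(y)+O(h^2|u|^2),$$
$$\Delta_l(x,y)=e^{i\phi(x)+i\phi(y)+iO(h^2|u|^2)}\,\tau_{j_l}(x-y)\,\big(e^{i(X-x_0)\cdot\Pi}\Psi_l\big)(x_0).$$
The phases $\phi$ cancel around the loop.

Let $w(u)$ be the product of the translation-invariant factors $f$, $\tau_{j_l}$, $G^0_\omega$ and $\overline{G^0_\omega}$ along the loop. Estimating two factors $\tau_{j_l}$ in weighted $L^2$ and the others in weighted $L^1$ gives $\int(1+|u|^2)|w|\le C|\omega|^{-3}$. Therefore
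$$I_N=\int w(u)\varphi_u(1)\,du+O\Big(h^2|\omega|^{-3}\|U\|_\infty\prod_{l=1}^N\|\Psi_l\|_N\Big),\tag{4.7}$$
where
$$\varphi_u(t)=\operatorname{Av}\Big[U\,\big(e^{itZ_1\cdot\Pi}\Psi_1\big)\,\overline{\big(e^{itZ_2\cdot\Pi}\Psi_2\big)}\cdots\Big]$$
has $N$ factors $\Psi_l$, and each $Z_l$ is linear in $u$. Since $\varphi_{-u}(t)=\varphi_u(-t)$, Taylor's theorem gives
$$\Big|\int w(u)\big(\varphi_u(1)-\varphi_u(0)\big)du\Big|\le\int|w(u)|\sup_t|\varphi_u^{(k)}(t)|\,du\tag{4.8}$$
for $k=1$, and also for $k=2$ if $w$ is even.

Finally, $\varphi_u(0)$ does not depend on $u$. The integral $\int w$ equals $\int\frac{dp}{(2\pi)^3}$ of the product of the Fourier transforms of the factors.

### 4.4 Proof of Proposition 3.3

By (2.3), the quantity $h^2\|\Psi\|_2\|\Psi\|_6^3$ is an acceptable error for both values of $k$. Since $\|\cdot\|_4^4\le\|\cdot\|_2\|\cdot\|_6^3$, this covers the replacement of $G_\omega$ by $\tilde G_\omega$ and the error in (4.7).

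Expanding in the components of $\Psi$ gives traces $I_4$ with even $w$. Moreover,
$$|\varphi_u'|\le C|u|\,\|\Pi\Psi\|_2\|\Psi\|_6^3,\qquad|\varphi_u''|\le C|u|^2\big(\|\Psi\|_{(2)}\|\Psi\|_6^3+\|\Pi\Psi\|_2\|\Pi\Psi\|_6\|\Psi\|_6^2\big).$$
By (2.3), the error in (4.8) is acceptable too.

The $\hat\tau_j$ are real and even. With $E=p^2-\mu$, the main term is therefore
$$\operatorname{Av}\int\frac{dp}{(2\pi)^3}\,|\hat\tau_\Psi(p)|^4\;4T\sum_\omega\frac1{(\omega^2+E^2)^2}.$$
Differentiating $K_T(E)^{-1}=2T\sum_\omega(\omega^2+E^2)^{-1}$ gives
$$\partial_EK_T(E)^{-1}=-\beta^2g_1(\beta E)=-4TE\sum_\omega\frac1{(\omega^2+E^2)^2}=4T\sum_\omega\frac1{(i\omega-E)^2(-i\omega-E)}.\tag{4.9}$$
So the main term is $\operatorname{Av}\Lambda_3(\Psi)$ with $\beta$ in place of $\beta_c$. Replacing $\beta$ by $\beta_c$ costs $O(h^2\|\Psi\|_4^4)$. ∎

### 4.5 Proof of Proposition 3.2

Let $\tilde L=2T\sum_\omega\tilde G_{\omega,x}\tilde G_{-\omega,y}$. By (4.2), $\|L_T-\tilde L\|\le Ch^2$ on $\mathcal H$. Put $\Delta=VJ\Psi$ and $\Delta'=VJ\Psi'$.

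*Step 1: a formula for $\tilde L$.* We use the integration variables $x'=X+Z+s/2$ and $y'=X+Z-s/2$. By (2.4),
$$(\mathcal U^*\tilde L\Delta)(X,r)=\sum_l\iint k_T(Z,r-s)\,e^{i\theta}\,\tau_l(s)\,(e^{iZ\cdot\Pi}\Psi_l)(X)\,dZ\,ds,\tag{4.10}$$
where
$$k_T(Z,r)=2T\sum_\omega G^0_\omega(Z-r/2)\,G^0_{-\omega}(Z+r/2).$$

The phase $\theta$ is the sum of the circulations of $\mathbf A_h$ along the polygons $X,x,x',X+Z$ and $X,y,y',X+Z$. Their vector areas are $\frac18r\wedge s\pm\frac14(r+s)\wedge Z$. Let $\varrho=|Z|+|r-s|+|s|$. By (2.5) and Taylor's theorem, $|\theta|\le Ch^2\varrho^2$ and
$$e^{i\theta}=1+\tfrac i4\mathbf B_h(X)\cdot(r\wedge s)+i\theta_3+O(h^4\varrho^4).\tag{4.11}$$
Here $\theta_3$ is a homogeneous cubic polynomial in $(Z,r,s)$, with coefficients of size $O(h^3)$ that depend on $X$.

The kernel $k_T$ is even in each variable and has absolute moments of all orders. Convolution with $\int k_T(Z,\cdot)e^{iq\cdot Z}dZ$ is the Fourier multiplier
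$$m_q(p)=\ell_T\big((p+\tfrac q2)^2-\mu,\ (p-\tfrac q2)^2-\mu\big)^{-1}.$$
Its Taylor expansion in $q$ is, uniformly in $p$,
$$m_q(p)=K_T(E)^{-1}-\tfrac{\beta^2}4\big(q^2g_1(\beta E)+2\beta(p\cdot q)^2g_2(\beta E)\big)+O(|q|^4).\tag{4.12}$$

*Step 2: proof of (3.3).* We estimate (4.10) with the inequalities of Minkowski and Young. Replacing $e^{i\theta}$ by $1$ costs $Ch^2\|\Psi\|_2$. By evenness, $e^{iZ\cdot\Pi}$ may then be replaced by $\cos(Z\cdot\Pi)$. Replacing the cosine by $1$ costs $C\|\Psi\|_{(2)}$. What remains is $\sum_l(K_T(\mathfrak h_0)^{-1}\tau_l)\Psi_l$. Since $K_T(\mathfrak h_0)^{-1}\tau_l=a_l+O(h^2)$, this proves (3.3).

*Step 3: the form of $\tilde L$.* We write $\simeq$ for equality up to $O(\|\Psi'\|_{(2)}\|\Psi\|_{(2)})$. This error covers $h^{4-k-k'}\|\Psi'\|_{(k')}\|\Psi\|_{(k)}$ for all $0\le k,k'\le2$. Insert (4.11) into $\langle\Delta',\tilde L\Delta\rangle$. The remainder in (4.11) contributes $\simeq0$.

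In the term with $\theta_3$ we may replace $e^{iZ\cdot\Pi}$ by $1$. The integrand is then odd in $(Z,r,s)$, so the integral vanishes.

In the term with $\mathbf B_h$ we may replace $e^{iZ\cdot\Pi}$ by $\cos(Z\cdot\Pi)$ and then by $1$. We have $r\wedge s=(r-s)\wedge s$ and $[r,F(p)]=i\nabla F(p)$. So by (4.9), the kernel $\frac i4(r\wedge s)K_T(\mathfrak h_0)^{-1}(r-s)$ is that of $-\frac{\beta^2}2g_1(\beta\mathfrak h_0)\,r\wedge p$. This term is therefore $\simeq-\langle\Psi',\mathbf B_h\cdot\boldsymbol\Lambda_{\rm m}\Psi\rangle$.

In the term with $1$ we replace $e^{iZ\cdot\Pi}$ by $\cos(Z\cdot\Pi)$ and then by $1-\frac12(Z\cdot\Pi)^2$. By the spectral theorem, the error in the integrand is controlled by $\|(Z\cdot\Pi)^2\Psi'\|_2\|(Z\cdot\Pi)^2\Psi\|_2$. The $Z$-moments of $k_T$ are given by (4.12), and
$$K_T(E)^{-1}=K_{T_c}(E)^{-1}+\tfrac{\beta_c}2Dh^2\cosh^{-2}(\beta_cE/2)+O(h^4).$$
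Altogether,
$$\langle\Delta',\tilde L\Delta\rangle\simeq\langle\Delta',J\Psi\rangle-\langle\Psi',(\mathcal L_{D,h}-W_h\Lambda_1)\Psi\rangle.\tag{4.13}$$

*Step 4: the correction $L_T-\tilde L$.* By (4.2) and the symmetry of $\Delta$ and $\Delta'$,
$$\langle\Delta',(L_T-\tilde L)\Delta\rangle\simeq4T\sum_\omega\operatorname{Tr}\big[S_\omega\Delta\overline{\tilde G_\omega}\,\overline{\Delta'}\,\tilde G_\omega\big].$$
Insert (4.1), whose remainder contributes $\simeq0$. We obtain traces of the type $I_2$, for which
$$|\varphi_u^{(k)}|\le C|u|^k\|U\|_\infty\,h^{k-4}\|\Psi'\|_{(2)}\|\Psi\|_{(2)} .$$
If $U$ is a component of $\operatorname{curl}\mathbf B_h$, then $\|U\|_\infty\le Ch^3$ and $w$ is odd. By (4.7) and (4.8) with $k=1$, these terms are $\simeq0$.

If $U=W_h$, then $w$ is even and we use (4.8) with $k=2$. By the last expression in (4.9), this term is $\simeq-\langle\Psi',W_h\Lambda_1\Psi\rangle$. Adding it to (4.13) gives (3.4). ∎

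### 4.6 Proof of Lemma 3.4

Let $T=T_c$ and $z\in\mathbb C^n$. The function $u_q=m_q(p)\tau_z$ is even, and $u_q=a_z+O(q^2)$ in $L^2$. By (4.12),
$$\langle u_q,(m_q^{-1}-V)u_q\rangle=\langle Vu_q,a_z-u_q\rangle=\sum_{a,b}q_aq_b\langle z,\Lambda_0^{ab}z\rangle+O(|q|^4).$$
By (2.1) and (1.2), the left side is at least
$$\kappa\sum_\pm\|(1-P)e^{\pm iq\cdot r/2}u_q\|_2^2\ge2\kappa\|\sin(q\cdot r/2)\,u_q\|_2^2 .$$
The last step holds because $P$ annihilates odd functions. Letting $q\to0$ along rays gives
$$\sum_{a,b}q_aq_b\langle z,\Lambda_0^{ab}z\rangle\ge\tfrac\kappa2\|(q\cdot r)a_z\|_2^2\ge c|q|^2|z|^2 .$$
Thus $\mathcal L_{D,1}$ is a strongly elliptic system. Its principal coefficients are constant and its lower-order coefficients are locally bounded. Gårding's inequality and interior $H^2$ regularity give the lemma for $h=1$. The general case follows by scaling. ∎

## 5 The Structure of Low-Energy States

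We fix a large constant $\lambda$, depending on $D_0$, and put
$$\mathfrak q(\alpha)=\langle\alpha,(\mathbb K_T-V+\lambda h^2)\alpha\rangle,\qquad\tilde M=M_T+\lambda h^2 .$$
By (2.1), $\mathfrak q(\alpha)\le\langle\alpha,\tilde M\alpha\rangle$.

**Theorem 5.1.** *(a) For each $\alpha\in\mathcal H$ in the form domain of $\mathbb K_T$, there is $\Psi\in H^2_{\rm mag}(Q_h)$ with*
$$\|\Psi\|_{(1)}^2+\|\Psi\|_{(2)}^2+\|\alpha-J\Psi\|_2^2\le C\mathfrak q(\alpha).$$

*(b) Let $D_1\ge0$. If $\Gamma$ is admissible and $\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\le D_1h^4$, then*
$$\|\alpha\|_2\le C_{D_1}h,\qquad\mathfrak q(\alpha)\le\lambda h^2\|\alpha\|_2^2+D_1h^4 .$$

### 5.1 Proof of Theorem 5.1(a)

*Step 1: freezing one variable.* Let $P$ act in $r$, and write
$$\alpha^\flat(y,r)=a(r)\cdot\Psi_0(y)+\xi_0(y,r),\qquad\xi_0=(1-P)\alpha^\flat,$$
where $a=(a_1,\dots,a_n)$. By (2.7), $\Psi_0$ is gauge-periodic. Since $\alpha$ is symmetric, $\langle\alpha,\mathbb K_T\alpha\rangle=\langle\alpha,K_T(\mathfrak h_x)\alpha\rangle$. Proposition A.1(b) and $|K_T-K_{T_c}|\le2|T-T_c|$ therefore give, for large $\lambda$,
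$$\mathfrak q(\alpha)\ge\kappa\|\xi_0\|_2^2+h^2\|\Psi_0\|_2^2 .$$
By (2.7) and the evenness of $a$,
$$a(r)\cdot(e^{ir\cdot\Pi}-1)\Psi_0=\xi_0(\cdot,r)-e^{ir\cdot\Pi}\xi_0(\cdot,-r).$$
Hence
$$\int\|a(r)\cdot(e^{ir\cdot\Pi}-1)\Psi_0\|_2^2\,dr\le4\|\xi_0\|_2^2\le C\mathfrak q(\alpha).\tag{5.1}$$

*Step 2: localization.* Choose a real $\chi\in C_c^\infty(\mathbb R^3)$ with $\sum_{\nu\in\mathbb L_1}\chi(\cdot+\nu)^2=1$. Put $\chi_h=\chi(h\,\cdot)$ and $u=\chi_h\Psi_0\in L^2(\mathbb R^3;\mathbb C^n)$. By (2.4),
$$u(X+r)-u(X)=\chi_h(X)\big((e^{ir\cdot\Pi}-1)\Psi_0\big)(X)+\big[\chi_h(X+r)-\chi_h(X)e^{2i\Phi(X,X+r)}\big]\Psi_0(X+r).$$
For $X\in\operatorname{supp}\chi_h$ we have $|\Phi(X,X+r)|\le Ch(1+|r|^2)$. So the square bracket is $O(h(1+|r|^2))$. For each $r$, its support in $X$ is covered by a bounded number of translates of $Q_h$. With (5.1) we obtain
$$\iint|a(r)\cdot(u(X+r)-u(X))|^2\,dX\,dr\le C|Q_h|\,\mathfrak q(\alpha).\tag{5.2}$$

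*Step 3: Fourier transform.* We have
$$\int|e^{iq\cdot r}-1|^2|a_z(r)|^2dr\ge c\min\{q^2,1\}|z|^2 .$$
This follows from Taylor's theorem for small $q$ and from the Riemann–Lebesgue lemma for large $q$. In between it follows from positivity and compactness. Let $v=1(|p|\le1)u$. Plancherel's theorem and (5.2) give, with norms in $L^2(\mathbb R^3)$,
$$h^2\|v\|^2+\|\nabla v\|^2+\|\nabla^2v\|^2+\|u-v\|^2\le C|Q_h|\,\mathfrak q(\alpha).$$

*Step 4: periodization.* Put $\Psi=\sum_{\nu\in\mathbb L_h}\mathsf T_\nu(\chi_hv)$, and note that $\Psi_0=\sum_\nu\mathsf T_\nu(\chi_hu)$. The supports have bounded overlap, $\mathsf T_\nu$ commutes with $\Pi$, and $|\mathbf A_h|\le Ch$ on $\operatorname{supp}\chi_h$. Thus
$$\|\Psi\|_{(1)}^2+\|\Psi\|_{(2)}^2+\|\Psi-\Psi_0\|_2^2\le C\mathfrak q(\alpha).$$
Finally, (2.7) gives $\|\alpha-J\Psi\|_2\le\|\xi_0\|_2+\|\Psi-\Psi_0\|_2+C\|\Pi\Psi\|_2$. ∎

### 5.2 A lower bound for the BCS functional

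The following bound is due to [FHSS1].

**Lemma 5.2.** *For every $T>0$ and every admissible $\Gamma$,*
$$\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge\langle\alpha,(\mathbb K_T-V)\alpha\rangle+\tfrac{4T}5\|\alpha\|_4^4 .$$
*If $\alpha=0$, the left side is at least $2T\|\gamma-\gamma_0\|_2^2$.*

*Proof.* Use (4.4) with $\Delta=0$, and keep only the diagonal blocks in the last term. This gives the lower bound $\langle\alpha,(\mathbb K_T-V)\alpha\rangle+2Tx^2+\frac{4T}3y^2$, where
$$x=\|\gamma-\gamma_0\|_2,\qquad y=\|\gamma(1-\gamma)-\gamma_0(1-\gamma_0)-\alpha\alpha^*\|_2 .$$
We have $\|\alpha\alpha^*\|_2\le x+y$ and $2x^2+\frac43y^2\ge\frac45(x+y)^2$. The truncation is removed as in Section 4.2. ∎

*Proof of Theorem 5.1(b).* By Lemma 5.2,
$$\mathfrak q(\alpha)+c\|\alpha\|_4^4\le\lambda h^2\|\alpha\|_2^2+D_1h^4.\tag{5.3}$$
It remains to bound $\|\alpha\|_2$, and we may assume $\|\alpha\|_2\ge h^2$. Then (5.3) gives $\langle\alpha,\mathbb K_T\alpha\rangle\le C\|\alpha\|_2^2$. By Hölder's inequality and $\operatorname{Tr}(1+\mathfrak h^2)^{-1}\le C$,
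$$\|\alpha\|_2^2\le\|\alpha\|_4\,\|K_T(\mathfrak h)^{-1/2}\|_4\,\|K_T(\mathfrak h)^{1/2}\alpha\|_2\le C\|\alpha\|_4\|\alpha\|_2 .$$
Since $\mathfrak q\ge0$, (5.3) now gives $\|\alpha\|_2^4\le C(h^2\|\alpha\|_2^2+h^4)$. Hence $\|\alpha\|_2\le Ch$. ∎

### 5.3 The resolvent of the Hessian

Theorem 5.1(a) implies $\tilde M\ge ch^2$. Each of the two operators in the next statement has norm of order $h^{-2}$, so the approximation has relative accuracy $h^2$.

**Proposition 5.3.** *There is $C_1\ge1$, independent of $h$, such that $\|\tilde M^{-1}-J\tilde{\mathcal L}^{-1}J^*\|\le C_1$.*

*Proof.* For $f\in\mathcal H$ put $\Psi=\tilde{\mathcal L}^{-1}J^*f$. By Lemma 3.4, $\|\Psi\|_{(2)}\le C\|f\|_2$. Let $g=f-\tilde M\tilde J\Psi$. By (3.5),
$$g=f+V\mathcal R\Psi-\lambda h^2\tilde J\Psi,\qquad J^*g=(\mathcal L_{D,h}+J^*V\mathcal R)\Psi-\lambda h^2J^*\mathcal R\Psi .$$
Proposition 3.2 gives $\|g\|_2+\|J^*g\|_{(-2)}\le C\|f\|_2$. By the Cauchy–Schwarz inequality, also $\|J^*g\|_{(-1)}\le C\|f\|_2$.

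Let $\alpha$ be in the form domain, and let $\Psi_\alpha$ be the function from Theorem 5.1(a). Then
$$|\langle g,\alpha\rangle|\le\|J^*g\|_{(-1)}\|\Psi_\alpha\|_{(1)}+\|g\|_2\|\alpha-J\Psi_\alpha\|_2\le C\|f\|_2\langle\alpha,\tilde M\alpha\rangle^{1/2}.$$
Hence $\|\tilde M^{-1/2}g\|_2\le C\|f\|_2$.

Define $\Psi'$ and $g'$ in the same way from a second vector $f'$. Then
$$\langle f',\tilde M^{-1}f-\tilde J\Psi\rangle=\langle\tilde M^{-1}f',g\rangle=\langle\Psi',J^*g\rangle+\langle\mathcal R\Psi',g\rangle+\langle g',\tilde M^{-1}g\rangle .$$
Each term is at most $C\|f'\|_2\|f\|_2$ in absolute value. Since $\|\tilde J\Psi-J\Psi\|_2\le C\|f\|_2$, the claim follows. ∎

### 5.4 The low-energy subspace

Let $P_\le=1(\tilde M\le T_c)$.

**Lemma 5.4.** *(a) For $\alpha$ in the form domain,*
$$\langle P_\le\alpha,\tilde MP_\le\alpha\rangle+\|(1-P_\le)\alpha\|_2^2\le C\mathfrak q(\alpha).$$

*(b) For $\alpha$ in the range of $P_\le$,*
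$$h\|L_T^{-1}\alpha\|_6+h^{3/2}\|L_T^{-1}\alpha\|_\infty\le C\langle\alpha,\tilde M\alpha\rangle^{1/2}.$$

*Proof.* (a) Take $\Psi$ from Theorem 5.1(a). By (3.3) and (3.5),
$$\langle\alpha,\min\{\tilde M,T_c\}\alpha\rangle\le2\langle\tilde J\Psi,\tilde M\tilde J\Psi\rangle+2T_c\|\alpha-\tilde J\Psi\|_2^2\le C\mathfrak q(\alpha).$$

(b) By Theorem 5.1(a) and Lemma 2.1, every $\alpha'$ in the form domain satisfies
$$h\|V\alpha'\|_6+h^{3/2}\|V\alpha'\|_\infty\le C\langle\alpha',\tilde M\alpha'\rangle^{1/2}.\tag{5.4}$$
For small $h$ we have $\|M_TP_\le\|\le T_c$ and $T_c/(2T)\le\frac23$. Iterating $L_T^{-1}\alpha=V\alpha+L_T(L_T^{-1}M_T\alpha)$ therefore gives the series
$$L_T^{-1}\alpha=\sum_{k\ge0}L_T^k\,V\,M_T^k\alpha,$$
which converges in $\mathcal H$. Apply (3.1) and (5.4) to each term. The $k$-th term contributes at most $C(2/3)^k\langle\alpha,\tilde M\alpha\rangle^{1/2}$. ∎

## 6 The Lower Bound in (1.4) and Proof of Theorem 2

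### 6.1 The BCS energy of low-energy states

Let $\Gamma$ be admissible with $\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\le D_1h^4$. Put
$$\alpha_\le=P_\le\alpha,\qquad\xi=\alpha-\alpha_\le,\qquad\Delta=-2L_T^{-1}\alpha_\le=-2V\alpha_\le-2M_T\alpha_\le .$$
Theorem 5.1(b) and Lemma 5.4 give $\|\alpha\|_2\le Ch$ and
$$\langle\alpha_\le,\tilde M\alpha_\le\rangle+\|\xi\|_2^2+h^2\|\Delta\|_6^2\le C\mathfrak q(\alpha)\le Ch^4,\qquad\|\Delta\|_\infty\le Ch^{1/2}.\tag{6.1}$$

Lemma 5.4(a), applied to $\xi$, shows that $\langle\xi,(\mathbb K_T-V)\xi\rangle\ge c\|\xi\|_2^2$ for small $h$. Since $V$ is bounded, the same holds with $(1-\delta)\mathbb K_T$ in place of $\mathbb K_T$, for a fixed small $\delta$ and a smaller $c$.

We apply Proposition 3.1(b) with this $\delta$ and $\alpha_1=\alpha_\le$. The cross term $\langle M_T\alpha_\le,\xi\rangle$ vanishes, and we obtain
$$\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge\langle\alpha_\le,M_T\alpha_\le\rangle+\mathcal N(\Delta)+c\|\xi\|_2^2-C\|\Delta\|_6^6.\tag{6.2}$$

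### 6.2 Proof of Theorem 1

Both $F^{\rm BCS}$ and $E^{\rm GL}$ are nonpositive. So it suffices to consider states as in Section 6.1 with $D_1=\rho_0$.

We regularize $\alpha_\le$ by a Yosida approximation. With $C_1$ from Proposition 5.3, put
$$f=\frac{\tilde M}{1+C_1\tilde M}\,\alpha_\le,\qquad\Psi=\tilde{\mathcal L}^{-1}J^*f .$$
Then $\alpha_\le=\tilde M^{-1}f+C_1f$. By Proposition 5.3,
$$\langle\alpha_\le,\tilde M\alpha_\le\rangle\ge\langle f,\tilde M^{-1}f\rangle+2C_1\|f\|_2^2\ge\langle\Psi,\tilde{\mathcal L}\Psi\rangle+\|f\|_2^2.\tag{6.3}$$
The gain $\|f\|_2^2$ will absorb all errors. Proposition 5.3, Lemma 3.4 and $f=P_\le f$ give
$$\|\alpha_\le-J\Psi\|_2+\|\Psi\|_{(2)}+\|\tilde M\alpha_\le\|_2\le C\|f\|_2.\tag{6.4}$$
By (6.1) and (6.3), $\|\Psi\|_{(1)}\le Ch^2$. Consequently,
$$\lambda h^2\,\big|\|\alpha_\le\|_2^2-\|\Psi\|_2^2\big|\le Ch^3\|f\|_2,\qquad\|\Delta+2VJ\Psi\|_2\le C(\|f\|_2+h^3).$$
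By (3.2) and Proposition 3.3 with $k=2$,
$$\mathcal N(\Delta)\ge\operatorname{Av}\Lambda_3(\Psi)-Ch^3(\|f\|_2+h^3).$$

Write $\Psi=h\psi(h\,\cdot)$. Inserting these bounds and (6.3) into (6.2), and using (1.3), we find
$$\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge h^4\mathcal E_D(\psi)+\tfrac12\|f\|_2^2+c\|\xi\|_2^2-Ch^6 .$$
By (2.6) and (6.4), $\sigma=\alpha-\sum_ja_j\Psi_j$ satisfies $\|\sigma\|_2\le\|\xi\|_2+C\|f\|_2+Ch^3$. Hence
$$\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge h^4\mathcal E_D(\psi)+c\|\sigma\|_2^2-Ch^6 .$$
This gives the lower bound in (1.4) and both estimates for approximate minimizers. Together with Section 3.3, Theorem 1 is proved. ∎

### 6.3 The bottom of the spectrum of $M_T$

In this subsection $T$ is not restricted to the window. By (2.1) and Proposition A.1(c),
$$M_T\ge\mathbb K_T-V\ge c_0\min\{T-T_c,\kappa\}-Ch^2\qquad\text{for }T\ge T_c,\tag{6.5}$$
with constants independent of $D_0$. We enlarge $D_0$ so that $D_0>|D_c|+1$ and so that the right side of (6.5) is positive for $T\ge T_c(1+D_0h^2)$.

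*Step 1: asymptotics in the window.* Let $\epsilon(D)=\inf\operatorname{spec}\mathcal L_{D,1}$. Taking norms in Proposition 5.3 gives
$$\big|(e(T)+\lambda h^2)^{-1}-h^{-2}(\epsilon(D)+\lambda)^{-1}\big|\le C_1 .$$
Therefore
$$e(T_c(1-Dh^2))=h^2\epsilon(D)+O(h^4).\tag{6.6}$$
Since $\Lambda_2>0$, the number $\epsilon(D)$ has the sign of $D_c-D$, and $|\epsilon(D)|\ge c|D-D_c|$.

*Step 2: monotonicity near $T_c$.* Put $f_\alpha(t)=\langle\alpha,M_t\alpha\rangle$. We claim that there is $\delta>0$, independent of $h$, with the following property. If $\|\alpha\|_2=1$ and $f_\alpha(T)\le Ch^2$ for some $T$ in the window, then
$$c\le f_\alpha'\le C\qquad\text{on }[T_c-\delta,T_c+\delta].\tag{6.7}$$

Indeed, $\langle\alpha,L_T^{-1}\alpha\rangle\le\|V\|_\infty+1$. So (2.2) gives $|f_\alpha'|+|f_\alpha''|\le C_2$ on $[T_c/2,2T_c]$. Choose $\delta=\min\{\kappa/2,\,c_0/(8C_2)\}$. By (6.5), $f_\alpha(T_c+\delta)\ge c_0\delta-Ch^2$. For small $h$, the mean value theorem gives a point in $(T,T_c+\delta)$ where $f_\alpha'\ge c_0/2$. Hence $f_\alpha'\ge c_0/4$ on the whole interval, which proves the claim.

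By (6.6), the claim applies to approximate ground states of $M_T$ for every $T$ in the window. Thus, for $T'<T$ in the window,
$$c\,(T-T')\le e(T)-e(T')\le C\,(T-T').\tag{6.8}$$
The first inequality holds for all $T'\in[T_1,T)$, where $T_1=T_c-\delta$.

It follows from (6.5), (6.6) and (6.8) that $e$ has exactly one zero $T_c(h)$ in $[T_1,\infty)$. It is negative to the left of this zero and positive to the right. By (6.6), $T_c(h)$ satisfies Theorem 2(c).

*Step 3: low temperatures.* The function $\ell_T(E,E')$ is increasing in $T$ when $EE'>0$. We therefore construct a trial function in the range of $\Theta=1(\mathfrak h_x\mathfrak h_y>0)$.

Fix a normalized $\psi\in H^2_{\rm mag}(Q_1)$. Put $\Psi=\psi(h\,\cdot)$ and $\alpha=L_{T_c}VJ\Psi$. By (3.3) and (3.5),
$$\|\alpha-J\Psi\|_2+|f_\alpha(T_c)|\le Ch^2 .$$
By (6.7), $f_\alpha(T_1)\le-c$.

We show that $\|\alpha-\Theta\alpha\|_2\to0$ as $h\to0$. Let $\phi\in C_c^\infty(\mathbb R)$, and let $v$ be even with $(p^2+r^2)v\in L^2$. By (2.7), $(\mathcal U(v\Psi_j))^\flat=v(r)\Psi_j(y)+O(h)$. Proposition A.1(a) therefore gives
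$$\phi(\mathfrak h_x)\,\mathcal U(v\Psi_j)=\mathcal U\big((\phi(\mathfrak h_0)v)\Psi_j\big)+O(h).$$
By symmetry, the same holds with $\mathfrak h_y$. For $\phi_\pm\in C_c^\infty(\pm(0,\infty))$ it follows that
$$\sum_\pm\phi_\pm(\mathfrak h_x)\phi_\pm(\mathfrak h_y)J\Psi=\mathcal U\sum_j\big((\phi_+^2+\phi_-^2)(\mathfrak h_0)a_j\big)\Psi_j+O(h).$$
The left side lies in the range of $\Theta$. Since $\mathfrak h_0$ has no kernel, we can choose $\phi_\pm$ so that $(\phi_+^2+\phi_-^2)(\mathfrak h_0)a_j$ is arbitrarily close to $a_j$. This proves the assertion.

Let $\alpha'=\Theta\alpha\in\mathcal H$. For $0<T\le T_1$,
$$\langle\alpha',L_T^{-1}\alpha'\rangle\le\langle\alpha',L_{T_1}^{-1}\alpha'\rangle\le\langle\alpha,L_{T_1}^{-1}\alpha\rangle .$$
Since $V$ is bounded, we obtain for small $h$
$$\langle\alpha',M_T\alpha'\rangle\le f_\alpha(T_1)+C\|\alpha-\alpha'\|_2<0\qquad\text{for all }0<T\le T_1.\tag{6.9}$$
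So $e<0$ on $(0,T_c(h))$, and $T_c(h)$ is the only zero of $e$.

### 6.4 Conclusion

*Part (a) for $T>0$.* If $T<T_c(h)$, the bounded form $\Delta\mapsto\langle L_T\Delta,M_TL_T\Delta\rangle$ takes a negative value. It does so at a bounded operator $\Delta$, because bounded kernels with compact support in $r$ are dense in $\mathcal H$. Proposition 3.1(a), applied to $t\Delta$ with small $t$, gives $F^{\rm BCS}(h,T)<0$.

*Part (a) for $T=0$.* The function $\alpha'$ from Step 3 is a bounded operator, and $\|\mathfrak h\alpha'\|_2<\infty$. It equals $\alpha_++\alpha_-$, where $\alpha_\pm=p_\pm\alpha'\overline{p_\pm}$ and $p_\pm=1(\pm\mathfrak h>0)$. For small $s>0$ put
$$\gamma=p_-+s(\alpha_+\alpha_+^*-\alpha_-\alpha_-^*),\qquad t^2=s-s^2\|\alpha'\|_\infty^2 .$$
Let $\Gamma$ have the entries $\gamma$ and $t\alpha'$. Since $\gamma\alpha'=\alpha'\overline\gamma$, the operator $\Gamma(1-\Gamma)$ is block diagonal. With $Y=\alpha'\alpha'^*$, its blocks are $(s-t^2)Y-s^2Y^2\ge0$ and the complex conjugate of this operator. So $\Gamma$ is an admissible state. By $|E|\le K_{T_1}(E)$, (2.1) and (6.9),
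$$\mathcal F_{h,0}(\Gamma)-\mathcal F_{h,0}(\Gamma_0)=s\operatorname{Tr}[|\mathfrak h|Y]-t^2\langle\alpha',V\alpha'\rangle\le s\langle\alpha',M_{T_1}\alpha'\rangle+O(s^2)<0 .$$

*Part (b) and the lower bound in (d).* For temperatures above the window, (b) follows from (6.5) and Lemma 5.2.

Now let $T$ be in the window, let $\mathcal F(\Gamma)\le\mathcal F(\Gamma_0)$, and put $s=\|\alpha\|_2$. Theorem 5.1(b) with $D_1=0$ gives $s\le Ch$ and $\mathfrak q(\alpha)\le\lambda h^2s^2$. Take $\Psi$ from Theorem 5.1(a). Together with (6.1), we get
$$\|\Psi\|_{(1)}+\|\alpha-J\Psi\|_2+\|\xi\|_2+\|M_T\alpha_\le\|_2\le Chs .$$
Thus $\|\Psi\|_2\ge s/2$, $\|\Delta+2VJ\Psi\|_2\le Chs$ and $\|\Delta\|_6+\|VJ\Psi\|_6\le Cs$. By (3.2) and Proposition 3.3 with $k=1$,
$$\mathcal N(\Delta)-C\|\Delta\|_6^6\ge c\|\Psi\|_2^4-Chs^4-Cs^6\ge c's^4 .$$
Hence (6.2) gives
$$0\ge\mathcal F(\Gamma)-\mathcal F(\Gamma_0)\ge\min\{e(T),0\}\,s^2+c's^4 .$$
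If $T\ge T_c(h)$, this forces $s=0$. Then $\Gamma=\Gamma_0$ by Lemma 5.2, which proves (b). If $T<T_c(h)$, minimizing over $s$ gives $F^{\rm BCS}(h,T)\ge-Ce(T)^2$.

*The upper bound in (d).* Let $T<T_c(h)$ be in the window, and let $u$ be a unit vector in the range of $1(M_T\le e(T)/2)$. By Lemma 5.4(b), $\Delta=-2tL_T^{-1}u$ is bounded and $\|\Delta\|_2+\|\Delta\|_6\le Ct$. For $0<t\le1$, Proposition 3.1(a) gives
$$F^{\rm BCS}(h,T)\le\tfrac12e(T)t^2+Ct^4 .$$
Optimizing over $t$ yields $F^{\rm BCS}(h,T)\le-ce(T)^2$. By (6.8), $|e(T)|$ is comparable to $T_c(h)-T$. This completes the proof of Theorem 2. ∎

## Appendix A: Perturbation Theory for $K_T(\mathfrak h^{[y]})-V$

Let $\|v\|_\Sigma=\|(1+p^2+r^2)v\|_2$. For $n=1$, bounds like (b) and (c) below appear in [M, Lemma 3.5.4].

**Proposition A.1.** *The following holds for small $h$, uniformly in $y\in\mathbb R^3$.*

*(a) If $\phi$ is a Schwartz function or $\phi=K_{T_c}$, then $\|(\phi(\mathfrak h^{[y]})-\phi(\mathfrak h_0))v\|_2\le C_\phi h^2\|v\|_\Sigma$.*

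*(b) $K_{T_c}(\mathfrak h^{[y]})-V\ge\kappa(1-P)-Ch^2$.*

*(c) $K_T(\mathfrak h^{[y]})-V\ge c_0\min\{T-T_c,\kappa\}-Ch^2$ for all $T\ge T_c$.*

*Proof.* (a) By the bounds on $\tilde{\mathbf A}_y$ in Section 2.3, $\|(\mathfrak h^{[y]}-\mathfrak h_0)v\|_2\le Ch^2\|v\|_\Sigma$. Also $\|e^{it\mathfrak h_0}v\|_\Sigma\le C(1+t^2)\|v\|_\Sigma$. Duhamel's formula gives
$$\|(e^{it\mathfrak h^{[y]}}-e^{it\mathfrak h_0})v\|_2\le Ch^2(1+|t|)^3\|v\|_\Sigma .$$
Fourier inversion proves (a) for Schwartz functions. The case $\phi=K_{T_c}$ follows because $K_{T_c}(E)-E$ agrees with a Schwartz function on $[-|\mu|-\|W\|_\infty,\infty)$.

(b) Let $B=K_{T_c}(\mathfrak h^{[y]})-V$. By (a), $\|BP\|\le Ch^2$. So it suffices to show that $\langle u,Bu\rangle\ge\kappa$ for normalized $u$ with $Pu=0$.

Suppose that this fails along sequences $h_k\to0$, $y_k$ and $u_k$. Then $(p+\tilde{\mathbf A}_{y_k})u_k$ is bounded in $L^2$. Along a subsequence, $u_k$ converges weakly in $L^2$ and strongly in $L^2_{\rm loc}$ to some $u\in H^1$ with $Pu=0$. Since $V$ vanishes at infinity, $\langle u_k,Vu_k\rangle\to\langle u,Vu\rangle$.

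The operators $B_k=K_{T_c}(\mathfrak h^{[y_k]})-2T_c$ are nonnegative. So for every Schwartz function $v$,
$$\langle u_k,B_ku_k\rangle\ge2\operatorname{Re}\langle u_k,B_kv\rangle-\langle v,B_kv\rangle .$$
Let $k\to\infty$ using (a), and then let $v\to u$ in $H^1$. With (1.2) we obtain
$$\kappa\ge\langle u,(K_{T_c}(\mathfrak h_0)-V)u\rangle+2T_c(1-\|u\|_2^2)\ge2\kappa,$$
which is a contradiction.

(c) The derivative $\partial_TK_T(E)=2\big(\frac{E/2T}{\sinh(E/2T)}\big)^2$ is positive and nondecreasing in $T$. At $T_c$ it equals $\zeta(E)^2$ for a positive Schwartz function $\zeta\le\sqrt2$. By (a),
$$\|\zeta(\mathfrak h^{[y]})u\|_2\ge(c-Ch^2)\|Pu\|_2-\sqrt2\,\|(1-P)u\|_2 .$$
Hence $\zeta(\mathfrak h^{[y]})^2+(1-P)\ge c_0>0$ for small $h$. With $t=\min\{T-T_c,\kappa\}$, part (b) gives
$$K_T(\mathfrak h^{[y]})-V\ge t\,\zeta(\mathfrak h^{[y]})^2+\kappa(1-P)-Ch^2\ge c_0t-Ch^2 .$$
This proves (c). ∎
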